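\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weakly}{\rightharpoonup}

\title[Spectral asymptotics in fibered nanowires]{Spectral asymptotics in fibered nanowires:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirichlet spectrum of a thin curved tube with a finely periodic cross section is considered. Kreisbeck and Mascarenhas derived a limit problem of Sturm--Liouville type by a fourth-order two-scale expansion and $\Gamma$-convergence. Here it is obtained from one exact identity for the energy, which results from writing the Jacobian of the tube in harmonic coordinates. Their eigenvalue formula is false as stated, and two counterexamples are given. It becomes true, under the same hypotheses, when one term common to all eigenvalues is replaced by the exact ground state energy of the cross section. Their curvature potential and their statements on eigenfunctions are recovered unchanged. The argument also covers twisted tubes, which they left open.

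\vspace{8pt}
\noindent\textsc{Keywords:} quantum waveguides, homogenization, dimension reduction, harmonic coordinates, boundary layers.
\end{abstract}

\maketitle

\section{Introduction}

The energy levels of an electron in a nanowire depend on the shape of the wire and on the materials it is made of. For homogeneous wires, the effect of bending and twisting is well understood \cite{DE,BMT,KS}. Composite wires have been studied with heterogeneities across the axis \cite{KM} and along it \cite{FMP}. In the effective-mass approximation, they lead to the problem
\begin{align}\label{EVP}
\begin{cases}
-\diverg(A_\eps\nabla u)=\lambda u & \text{in }\Omega_\eps,\\
u=0 & \text{on }\partial\Omega_\eps.
\end{cases}
\end{align}
In this note $\Omega_\eps$ is a tube with cross section $\eps\omega$, and $A_\eps$ describes fibers parallel to the central curve which form an $\eps$-periodic pattern in $\omega$. We are interested in the eigenvalues $\lambda_\eps^{(0)}<\lambda_\eps^{(1)}\le\dots$ and their eigenfunctions as $\eps\to0$.

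The main theorem of Kreisbeck and Mascarenhas \cite[Theorem~3.6]{KM} concerns untwisted tubes.\footnote{All references to \cite{KM} are to the arXiv version of September 2013. We have not compared it with the journal version.} It asserts that the rescaled eigenfunctions converge to the products $w_H\varphi^{(j)}$, that each such product is a limit of eigenfunctions, and that
\begin{align}\label{printed}
\lambda_\eps^{(j)}=\frac{\mu_H}{\eps^2}+q_H+\eta^{(j)}+o(1).
\end{align}
Here $(\mu_H,w_H)$ is the ground state of the homogenized cross section, $q_H$ is a constant built from higher-order cell problems, and $(\eta^{(j)},\varphi^{(j)})$ are the eigenpairs of a Sturm--Liouville operator whose potential $q_\xi$ depends on the curvature. (In \cite{KM}, the sum $q_H+\eta^{(j)}$ is called $\eta_P^{(j)}$.) We know of no other proof in the literature.

Our aim is a simpler proof, but the statement first needs a correction: \emph{formula \eqref{printed} is false in general}. Dirichlet eigenvalues in periodic homogenization carry a boundary layer term of order $\eps$. This was found by Santosa and Vogelius \cite{SV} and analyzed further in \cite{MV,Prange,Zhuge}. In a thin tube the term is multiplied by $\eps^{-2}$, and we give examples, one of them with a smooth cross section, in which $\lambda_\eps^{(j)}-\mu_H\eps^{-2}$ is unbounded. What we prove, under the hypotheses of \cite{KM}, is
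\begin{align}\label{correct}
\lambda_\eps^{(j)}=\frac{\mu_\eps}{\eps^2}+\eta^{(j)}+o(1),
\end{align}
together with both assertions on eigenfunctions. The number $\mu_\eps$ is the first eigenvalue of $\omega$ with the oscillating coefficient, and it depends neither on $j$ nor on the curve. Consequently, \eqref{printed} holds precisely when $\mu_\eps=\mu_H+\eps^2q_H+o(\eps^2)$, and our proof yields it in every case in which it is true.

The idea is as follows. In a homogeneous tube, multiplication by the square root of the Jacobian turns the curvature into a potential \cite{DE}. This works because the Jacobian is affine, hence harmonic, in each cross section. With an oscillating coefficient it is no longer harmonic, but it becomes so when $x$ is replaced by $x+\eps\phi(x/\eps)$, where $\phi$ is the usual corrector. This changes the Jacobian by $O(\eps^2)$, which exactly offsets the factor $\eps^{-2}$ in the energy. What is left converges by periodic averaging. We thus need no asymptotic expansion, no higher-order cell problem, no quasimode or boundary estimate, no family of eigenproblems along the curve, and no abstract theorem on spectral convergence.

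Harmonic coordinates are a standard tool in homogenization, see \cite{Kozlov,JKO}. The square root of a modified Jacobian was used by Krej\v{c}i\v{r}\'{\i}k and \v{S}ediv\'akov\'a \cite{KS}, who mollify the curvature. The scheme of compactness, lower bound and recovery sequence is that of \cite{BMT,KM}. To our knowledge, the new ingredient is the identity of Lemma~\ref{lem:identity}.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:main} contains the whole proof of the main result, Theorem~\ref{thm:main}, and its extension to twisted tubes. The counterexamples to \eqref{printed} are in Section~\ref{sec:counter}. In Appendix~\ref{app} we check that our potential is the one found in \cite{KM}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain, and let $Q_l=(0,l)\times\omega$, with points $(s,x)$. From now on a prime denotes $\partial_s$, while $\nabla$ and $\diverg$ act only in the two transversal variables. Repeated indices are summed, constants $C$ do not depend on $\eps$, and $\eps$ is always small enough. We put $Y=(0,1)^2$ and write $\bar f$ for the mean of a $Y$-periodic function $f$. If $f$ is bounded, then $f(\cdot/\eps)$ converges weakly-$*$ to $\bar f$ in $L^\infty$. Hence
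\begin{align}\label{avg}
\int_{Q_l}f(x/\eps)\,g_\eps\to\bar f\int_{Q_l}g\qquad\text{whenever $g_\eps\to g$ in $L^1(Q_l)$,}
\end{align}
and likewise on $\omega$.

\subsection{The waveguide and the rescaled energy}
We use the model of \cite[Section~2]{KM}. Let $r:[0,l]\to\R^3$ be a simple $C^2$-curve of unit speed. Let $(N_1,N_2)$ be an orthonormal frame of its normal planes which rotates at the rate $\tau=N_1'\cdot N_2\in L^\infty(0,l)$, called the torsion. The curvature vector is $\xi=(r''\cdot N_1,r''\cdot N_2)$. The tube $\Omega_\eps$ is the image of $Q_l$ under
\[
\psi_\eps(s,x)=r(s)+\eps x_1N_1(s)+\eps x_2N_2(s).
\]
The Jacobian of this map is $\eps^2\beta_\eps$, where $\beta_\eps=1-\eps\,\xi(s)\cdot x$. The material is given by $A_\eps\circ\psi_\eps=a_\eps:=a(x/\eps)$, with $a$ measurable, $Y$-periodic, and bounded above and below by positive constants.

In terms of $v=u\circ\psi_\eps$, problem \eqref{EVP} is the eigenvalue problem for the form
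\[
\tilde E_\eps[v]=\int_{Q_l}\frac{a_\eps}{\beta_\eps}|Dv|^2+\frac{a_\eps\beta_\eps}{\eps^2}|\nabla v|^2,\qquad v\in H_0^1(Q_l),
\]
with respect to the squared norm $\int_{Q_l}\beta_\eps v^2$. Here $Dv=v'+\tau\,Rx\cdot\nabla v$ and $Rx=(x_2,-x_1)$.

\subsection{The cell problem and the cross section problems}
The corrector $\phi\in H^1_\#(Y;\R^2)$ is defined by
\begin{align}\label{cell}
\diverg(a\,m_i)=0\ \text{ in }\R^2,\qquad m_i:=e_i+\nabla\phi_i,\qquad\bar\phi=0.
\end{align}
Let $M$ be the matrix with columns $m_1,m_2$, and set $\phi_\eps=\phi(x/\eps)$ and $M_\eps=M(x/\eps)$. Testing \eqref{cell} with $\phi_j$ gives the two usual expressions for the homogenized matrix,
\[
Q=\int_Y aM\dd y=\int_Y aM^TM\dd y.
\]
This matrix is symmetric and positive definite. Throughout we assume the two hypotheses of \cite{KM}:
\begin{itemize}
\item[\textit{(H1)}] $\phi\in W^{1,\infty}_\#(Y;\R^2)$;
\item[\textit{(H2)}] $\xi\in W^{1,\infty}((0,l);\R^2)$.
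\end{itemize}
We denote by $(\mu_\eps,w_\eps)$ and $(\mu_H,w_H)$ the first eigenpairs of
\[
-\diverg(a_\eps\nabla w)=\mu w\qquad\text{and}\qquad-\diverg(Q\nabla w)=\mu w,\qquad w\in H_0^1(\omega),
\]
respectively. Both eigenvalues are simple, and we take the eigenfunctions positive and normalized in $L^2(\omega)$. Neither problem involves the curvature.

\section{Waveguides with periodic fibers}\label{sec:main}

\subsection{Asymptotics of the cross section}
By the definition of $\mu_\eps$, the form
\[
G_\eps[v]=\int_{Q_l}a_\eps|\nabla v|^2-\mu_\eps v^2,\qquad v\in H_0^1(Q_l),
\]
is non-negative, and it vanishes on products $w_\eps(x)\varphi(s)$. The first lemma is a version of the classical corrector theorem (see \cite{Kesavan,CD,JKO}), with $s$ as a parameter. We include its proof, which uses Tartar's oscillating test functions.

\begin{lemma}\label{lem:cross}
(i) One has $\mu_\eps\to\mu_H$. Moreover, $w_\eps\to w_H$ and $\nabla w_\eps-M_\eps\nabla w_H\to0$ in $L^2(\omega)$.

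(ii) If $v_\eps\weakly v$ in $H_0^1(Q_l)$ and $G_\eps[v_\eps]\to0$, then $v=w_H\varphi$ with $\varphi\in H_0^1(0,l)$, and $\nabla v_\eps-M_\eps\nabla v\to0$ in $L^2(Q_l)$.
\end{lemma}

\begin{proof}
For $\chi\in C_c^\infty(\omega)$, the function $\chi+\eps\phi_\eps\cdot\nabla\chi$ lies in $H_0^1(\omega)$ and has gradient $M_\eps\nabla\chi+O(\eps)$. By \eqref{avg}, its Rayleigh quotient tends to $\int Q\nabla\chi\cdot\nabla\chi/\int\chi^2$. Hence $\limsup\mu_\eps\le\mu_H$.

Let $v_\eps$ be as in (ii), so that $v_\eps\to v$ in $L^2(Q_l)$. For $\Phi\in C_c^\infty(Q_l;\R^2)$, \eqref{cell} and \eqref{avg} give
\[
\int_{Q_l}a_\eps M_\eps\Phi\cdot\nabla v_\eps=-\int_{Q_l}v_\eps\,a_\eps M_\eps e_i\cdot\nabla\Phi_i\ \to\ -\int_{Q_l}v\,Qe_i\cdot\nabla\Phi_i=\int_{Q_l}Q\Phi\cdot\nabla v.
\]
Since $a_\eps M_\eps^T\nabla v_\eps$ is bounded in $L^2$, this limit extends by density to $\Phi=\nabla v$. Expanding the square and using $G_\eps[v_\eps]\to0$, we find
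\begin{align}\label{square}
\int_{Q_l}a_\eps|\nabla v_\eps-M_\eps\nabla v|^2+\int_{Q_l}\bigl(Q\nabla v\cdot\nabla v-\mu_Hv^2\bigr)=(\mu_\eps-\mu_H)\int_{Q_l}v^2+o(1).
\end{align}
Both terms on the left are non-negative, and the right-hand side has upper limit at most $0$. So the first term tends to zero and the second vanishes. As $\mu_H$ is simple, $v=w_H\varphi$ with $\varphi=\int_\omega v\,w_H\dd x\in H_0^1(0,l)$. This proves (ii).

The family $w_\eps$ is bounded in $H_0^1(\omega)$, and each of its weak limit points is non-negative and normalized. Applying (ii) and \eqref{square} to $v_\eps=w_\eps\sin(\pi s/l)$ along subsequences gives (i).
\end{proof}

\subsection{An identity for the energy}
The numbers $\eta_\eps^{(j)}:=\lambda_\eps^{(j)}-\mu_\eps\eps^{-2}$ are the eigenvalues of the shifted form
\begin{align}\label{Eeps}
E_\eps[v]=\int_{Q_l}\frac{a_\eps}{\beta_\eps}|Dv|^2+\frac1{\eps^2}\int_{Q_l}\beta_\eps\bigl(a_\eps|\nabla v|^2-\mu_\eps v^2\bigr).
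\end{align}
We introduce the Jacobian in harmonic coordinates,
\[
\gamma_\eps:=1-\eps\,\xi\cdot(x+\eps\phi_\eps)=\beta_\eps-\eps^2\,\xi\cdot\phi_\eps.
\]
By \eqref{cell}, \textit{(H1)} and \textit{(H2)},
\begin{align}\label{gamma}
\nabla\gamma_\eps=-\eps M_\eps\xi,\qquad\diverg(a_\eps\nabla\gamma_\eps)=0,\qquad\|\gamma_\eps-1\|_{W^{1,\infty}(Q_l)}\le C\eps.
\end{align}

\begin{lemma}\label{lem:identity}
For all $v\in H_0^1(Q_l)$,
\[
E_\eps[v]=\eps^{-2}G_\eps\bigl[\gamma_\eps^{1/2}v\bigr]+F_\eps[v],
\]
where
\[
F_\eps[v]=\int_{Q_l}\frac{a_\eps}{\beta_\eps}|Dv|^2-\int_{Q_l}\frac{a_\eps|M_\eps\xi|^2}{4\gamma_\eps}\,v^2+\int_{Q_l}(\xi\cdot\phi_\eps)\bigl(a_\eps|\nabla v|^2-\mu_\eps v^2\bigr).
\]
In particular $E_\eps\ge F_\eps$, with equality on $J_\eps\varphi:=\gamma_\eps^{-1/2}w_\eps\varphi$ for every $\varphi\in H_0^1(0,l)$.
\end{lemma}

\begin{proof}
By density we may take $v\in C_c^\infty(Q_l)$. We have
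\[
|\nabla(\gamma_\eps^{1/2}v)|^2=\gamma_\eps|\nabla v|^2+\frac12\nabla\gamma_\eps\cdot\nabla(v^2)+\frac{|\nabla\gamma_\eps|^2}{4\gamma_\eps}\,v^2.
\]
Multiply by $a_\eps$ and integrate. By \eqref{gamma} the middle term drops out, so that
\[
G_\eps[\gamma_\eps^{1/2}v]=\int_{Q_l}\gamma_\eps\bigl(a_\eps|\nabla v|^2-\mu_\eps v^2\bigr)+\eps^2\int_{Q_l}\frac{a_\eps|M_\eps\xi|^2}{4\gamma_\eps}\,v^2.
\]
It remains to insert $\beta_\eps=\gamma_\eps+\eps^2\xi\cdot\phi_\eps$ in the second integral of \eqref{Eeps}.
\end{proof}

\subsection{The torsion-free case}
Let $\tau=0$, so that $Dv=v'$.

\subsubsection{Convergence of the energies}
The coefficients of $F_\eps$ are uniformly bounded, and its limit is found by averaging them. Define
\begin{align}\label{qxi}
q_\xi=-\frac14\,Q\xi\cdot\xi+b\cdot\xi,\qquad b=\int_\omega\int_Ya(y)\,|M(y)\nabla w_H(x)|^2\,\phi(y)\dd y\dd x,
\end{align}
and
\[
E_0[\varphi]=\int_0^l\bar a\,|\varphi'|^2+q_\xi\,\varphi^2\dd s,\qquad\varphi\in H_0^1(0,l).
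\]

\begin{proposition}\label{prop:limit}
Let $v_\eps\in H_0^1(Q_l)$ satisfy $\|v_\eps\|_{L^2}\le C$ and $E_\eps[v_\eps]\le C$. Then, along a subsequence, $v_\eps\to v=w_H\varphi$ in $L^2(Q_l)$ with $\varphi\in H_0^1(0,l)$, and
\begin{align}\label{Flimit}
F_\eps[v_\eps]=E_0[\varphi]+\int_{Q_l}a_\eps|v_\eps'-v'|^2+o(1).
\end{align}
\end{proposition}

\begin{proof}
\textit{Step 1: Compactness.}
By \eqref{Eeps}, $\int\beta_\eps(a_\eps|\nabla v_\eps|^2-\mu_\eps v_\eps^2)\le C\eps^2$. Since $\beta_\eps=1+O(\eps)$, it follows that $\nabla v_\eps$ is bounded in $L^2$, and then that $0\le G_\eps[v_\eps]\le C\eps$. Next, $F_\eps[v_\eps]\le E_\eps[v_\eps]\le C$ shows that $Dv_\eps$, and hence $v_\eps'$, is bounded in $L^2$. So a subsequence converges to some $v$, weakly in $H_0^1(Q_l)$ and strongly in $L^2(Q_l)$. Lemma~\ref{lem:cross} gives $v=w_H\varphi$ and $\nabla v_\eps-M_\eps\nabla v\to0$ in $L^2$.

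\textit{Step 2: The curvature terms.}
We may therefore replace $\nabla v_\eps$ by $\varphi M_\eps\nabla w_H$ and apply \eqref{avg}. This yields
\[
\int_{Q_l}\frac{a_\eps|M_\eps\xi|^2}{4\gamma_\eps}\,v_\eps^2\to\frac14\int_0^l(Q\xi\cdot\xi)\,\varphi^2,\qquad
\int_{Q_l}(\xi\cdot\phi_\eps)\,a_\eps|\nabla v_\eps|^2\to\int_0^l(b\cdot\xi)\,\varphi^2.
\]
Also $\mu_\eps\int(\xi\cdot\phi_\eps)v_\eps^2\to0$, because $\bar\phi=0$.

\textit{Step 3: The longitudinal term.}
We argue as in \cite[proof of Proposition~3.5]{KM}. If $f$ is bounded and periodic, then $f(x/\eps)(v_\eps-v)'$ is bounded in $L^2$, and it is the $s$-derivative of a function that tends to zero in $L^2$. Hence
\begin{align}\label{weak}
f(x/\eps)\,(v_\eps-v)'\weakly0\qquad\text{in }L^2(Q_l).
\end{align}
Write $v_\eps'=v'+(v_\eps-v)'$ and expand the square. The mixed term tends to zero by \eqref{weak} with $f=a$, and \eqref{avg} gives
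\[
\int_{Q_l}\frac{a_\eps}{\beta_\eps}|v_\eps'|^2=\bar a\int_0^l|\varphi'|^2+\int_{Q_l}a_\eps|v_\eps'-v'|^2+o(1).
\]
Together with Step 2, this is \eqref{Flimit}.
\end{proof}

\subsubsection{The main result and its proof}
Let $\eta^{(0)}<\eta^{(1)}<\dots$ be the eigenvalues, all simple, of the Sturm--Liouville problem
\begin{align}\label{SL}
-\bar a\,\varphi''+q_\xi\,\varphi=\eta\,\varphi,\qquad\varphi\in H_0^1(0,l),
\end{align}
and let $\varphi^{(j)}$ be corresponding $L^2$-normalized eigenfunctions. Let $v_\eps^{(j)}=u_\eps^{(j)}\circ\psi_\eps$ be rescaled eigenfunctions of \eqref{EVP}, orthonormal for the weight $\beta_\eps$. We choose their signs so that $\int_{Q_l}v_\eps^{(j)}w_H\varphi^{(j)}\ge0$.

\begin{theorem}\label{thm:main}
Assume (H1), (H2) and $\tau=0$. Then for every $j\in\N_0$, as $\eps\to0$,
\[
\lambda_\eps^{(j)}-\frac{\mu_\eps}{\eps^2}\to\eta^{(j)}\qquad\text{and}\qquad u_\eps^{(j)}\circ\psi_\eps\to w_H\varphi^{(j)}\quad\text{in }L^2(Q_l).
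\]
\end{theorem}

\begin{proof}
\textit{Step 1: Upper bound.}
Let $\varphi\in H_0^1(0,l)$. By \eqref{gamma} and Lemma~\ref{lem:cross}, $J_\eps\varphi$ is bounded in $H_0^1(Q_l)$, and $J_\eps\varphi\to w_H\varphi$ and $(J_\eps\varphi)'\to w_H\varphi'$ in $L^2$. Thus $E_\eps[J_\eps\varphi]=F_\eps[J_\eps\varphi]$ is bounded, and \eqref{Flimit} gives
\[
E_\eps[J_\eps\varphi]\to E_0[\varphi],\qquad\int_{Q_l}\beta_\eps(J_\eps\varphi)^2\to\int_0^l\varphi^2.
\]
These are quadratic forms in $\varphi$, so the convergence is uniform on the unit sphere of the span of $\varphi^{(0)},\dots,\varphi^{(j)}$. The min-max principle yields $\limsup\eta_\eps^{(j)}\le\eta^{(j)}$.

\textit{Step 2: Lower bound and eigenfunctions.}
Suppose that the theorem holds for all indices $i<j$. By Step 1, $E_\eps[v_\eps^{(j)}]=\eta_\eps^{(j)}\le C$. By Proposition~\ref{prop:limit}, every sequence $\eps\to0$ has a subsequence along which $v_\eps^{(j)}\to w_H\varphi$ in $L^2$. The orthonormality relations pass to the limit, so $\varphi$ is normalized and orthogonal to $\varphi^{(i)}$ for $i<j$. Using $E_\eps\ge F_\eps$ and \eqref{Flimit}, we obtain along this subsequence
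\[
\eta^{(j)}\le E_0[\varphi]\le\liminf\eta_\eps^{(j)}\le\limsup\eta_\eps^{(j)}\le\eta^{(j)}.
\]
Hence $\eta_\eps^{(j)}\to\eta^{(j)}$ and $\varphi=\pm\varphi^{(j)}$, and our choice of signs gives $\varphi=\varphi^{(j)}$. The limits do not depend on the subsequence, which completes the induction.
\end{proof}

In particular, $\lambda_\eps^{(j)}$ is simple for small $\eps$, so its normalized eigenfunction is unique up to sign. Since \eqref{qxi} is the curvature potential of \cite{KM} (Appendix~\ref{app}), Theorem~\ref{thm:main} contains both statements on eigenfunctions in \cite[Theorem~3.6]{KM}. As for the eigenvalues, comparing \eqref{printed} with \eqref{correct} gives the following.

\begin{corollary}\label{cor}
Formula \eqref{printed} holds for some $j$, or equivalently for all $j$, if and only if
\begin{align}\label{cond}
\mu_\eps=\mu_H+\eps^2q_H+o(\eps^2).
\end{align}
In every case, $\lambda_\eps^{(j)}-\lambda_\eps^{(0)}\to\eta^{(j)}-\eta^{(0)}$.
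\end{corollary}

\subsection{Twisted waveguides}
The next result settles, with the same correction, the case left open in \cite[Section~3.3]{KM}.

\begin{theorem}\label{thm:torsion}
Assume (H1), (H2) and $\tau\in L^\infty(0,l)$. Then the conclusions of Theorem~\ref{thm:main} hold with $q_\xi$ replaced in \eqref{SL} by $q_\xi+q_\tau$, where
\[
q_\tau=\tau^2\int_\omega\int_Ya(y)\,|Rx\cdot M(y)\nabla w_H(x)|^2\dd y\dd x.
\]
\end{theorem}

\begin{proof}
Only Step 3 in the proof of Proposition~\ref{prop:limit} changes. Put $z_\eps=v'+\tau Rx\cdot M_\eps\nabla v$, so that $Dv_\eps=z_\eps+(v_\eps-v)'+o(1)$ in $L^2$. The mixed term $\int a_\eps z_\eps(v_\eps-v)'$ tends to zero by \eqref{weak}, applied to $a$ and to the entries of $aM$. By \eqref{avg},
\[
\int_{Q_l}a_\eps z_\eps^2\to\int_0^l\bar a\,|\varphi'|^2+q_\tau\varphi^2+\tau\varphi\varphi'\Bigl(\int_\omega QRx\cdot\nabla(w_H^2)\dd x\Bigr)\dd s.
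\]
The inner integral equals $-\operatorname{tr}(QR)$, which is zero because $Q$ is symmetric and $R$ is skew. So \eqref{Flimit} holds with $q_\xi+q_\tau$ in place of $q_\xi$.
\end{proof}

\section{Boundary layers and the failure of \eqref{printed}}\label{sec:counter}

Condition \eqref{cond} is part of \cite[Lemma~3.2]{KM}, with $\xi=0$. Step 3 of the proof given there uses that the Dirichlet solution operator recovers a two-scale approximation $w_\eps^*$ from its right-hand side. This requires $w_\eps^*\in H_0^1(\omega)$, whereas $w_\eps^*$ contains the term $\eps\phi_\eps\cdot\nabla w_H$, which in general does not vanish on $\partial\omega$.

We now give two examples, of the kind suggested by \cite{SV,MV}, in which even $\mu_\eps=\mu_H+o(\eps)$ fails. In both, \textit{(H1)} holds and $w_H\in C^\infty(\bar\omega)$. By Corollary~\ref{cor}, formula \eqref{printed} is then false for every $j$ and every admissible curve, including a straight line.

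\subsection{A square cross section}

\begin{proposition}
Let $\omega=(0,1)^2$ and $a(y)=(1+\frac12\cos2\pi y_1)^{-1}$. Then
\[
\mu_\eps=\mu_H-\frac\pi2\,\eps\sin\frac{2\pi}\eps+O(\eps^2).
\]
\end{proposition}

\begin{proof}
Here $\phi_1=(4\pi)^{-1}\sin2\pi y_1$ and $\phi_2=0$, so $Q=\diag(1,\bar a)$ and $\mu_H=\pi^2(1+\bar a)$. Separating off the factor $\sin\pi x_2$ shows that $\mu_\eps$ is the minimum of $\int a_\eps(|\partial_1f|^2+\pi^2f^2)/\int f^2$ over $f\in H_0^1(0,1)$.

Substitute $t=x_1+\eps\phi_1(x_1/\eps)$, so that $\mathrm{d}x_1=a_\eps\dd t$. The new variable ranges over $(0,L)$, where $L=1+\frac\eps{4\pi}\sin\frac{2\pi}\eps$. We have $a_\eps=\alpha(t/\eps)$, where $\alpha$ is the $1$-periodic function defined by $\alpha(y_1+\phi_1(y_1))=a(y_1)$. It satisfies $\int_0^1\alpha=1$ and $\int_0^1\alpha^2=\bar a$. With a dot for $\mathrm{d}/\mathrm{d}t$,
\[
\mu_\eps=\min_{g\in H_0^1(0,L)}\frac{\int_0^L\dot g^2+\pi^2\alpha(t/\eps)^2g^2\dd t}{\int_0^L\alpha(t/\eps)\,g^2\dd t}.
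\]
If $g\in H^2\cap H_0^1$, then $g^2$ and its derivative vanish at both endpoints. Two integrations by parts show that replacing $\alpha$ and $\alpha^2$ by their means changes each integral by at most $C\eps^2\|g\|_{H^2}^2$. We apply this to $\sin(\pi t/L)$ and to the normalized minimizer, which is bounded in $H^2$ by its Euler--Lagrange equation. The first gives the upper bound and the second the lower bound in
\[
\mu_\eps=\pi^2L^{-2}+\pi^2\bar a+O(\eps^2).
\]
Expanding $L^{-2}$ concludes the proof.
\end{proof}

\subsection{A smooth cross section}
Corners are not the cause of the failure.

\begin{proposition}
Let $\omega\ni0$ be a smooth bounded convex domain whose boundary contains the segment $\{1\}\times[-1,1]$. Let $a(y)=\sigma$ if $\operatorname{dist}(y_1,\mathbb Z)<\sigma$, and $a(y)=1$ otherwise. If $\sigma>0$ is small enough, there is $c>0$ such that
\[
\mu_{1/(n+\sigma)}\le\mu_{1/n}-c/n\qquad\text{for all large }n\in\N.
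\]
\end{proposition}

\begin{proof}
The corrector is piecewise affine, and $Q=\diag\bigl((3-2\sigma)^{-1},\,1-2\sigma+2\sigma^2\bigr)$. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi^2=1$, and let $h_\rho(x)=\chi(x_2)(1-|x_1-1|/\rho)_+$. For a fixed small $\rho$, put
\[
\kappa:=-\int_\omega\bigl(Q\nabla w_H\cdot\nabla h_\rho-\mu_Hw_Hh_\rho\bigr)=-Q_{11}\int_{-1}^1\partial_1w_H(1,x_2)\,\chi(x_2)\dd x_2.
\]
As $\sigma\to0$, the pair $(\mu_H,w_H)$ converges in $\R\times H_0^1(\omega)$ to the first eigenpair for the matrix $\diag(\frac13,1)$. So $\kappa$ has a limit, which is positive by Hopf's lemma. Fix $\sigma$ such that $\kappa^2>4\sigma\mu_H$.

Let $\eps=1/n$, $\tilde\omega=(1+\sigma\eps)\omega\supset\omega$ and $h=h_{\sigma\eps}\in H_0^1(\tilde\omega)$. Since $a_\eps=\sigma$ on the support of $h$, we have $\int a_\eps|\nabla h|^2=2/\eps+O(\eps)$ and $\int h^2=O(\eps)$. Since $h-h_\rho\in H_0^1(\omega)$, the equation for $w_\eps$ and Lemma~\ref{lem:cross}(i) give
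\[
\int_\omega\bigl(a_\eps\nabla w_\eps\cdot\nabla h-\mu_\eps w_\eps h\bigr)=\int_\omega\bigl(a_\eps\nabla w_\eps\cdot\nabla h_\rho-\mu_\eps w_\eps h_\rho\bigr)\to-\kappa.
\]
Extend $w_\eps$ by zero. Then $W=w_\eps+\frac12\kappa\eps h\in H_0^1(\tilde\omega)$ satisfies $\int W^2\to1$ and
\[
\int_{\tilde\omega}\bigl(a_\eps|\nabla W|^2-\mu_\eps W^2\bigr)=-\tfrac12\kappa^2\eps+o(\eps).
\]
By scaling, the first Dirichlet eigenvalue of $-\diverg(a_\eps\nabla\,\cdot)$ on $\tilde\omega$ is $(1+\sigma\eps)^{-2}\mu_{1/(n+\sigma)}$. Therefore
\[
\mu_{1/(n+\sigma)}\le\mu_{1/n}-\bigl(\tfrac12\kappa^2-2\sigma\mu_H+o(1)\bigr)/n.\qedhere
\]
\end{proof}

\appendix
\section{Comparison of the potentials}\label{app}

This appendix serves only to match our formulas with those of \cite{KM}. As is done there, we take $w_H\in C^\infty(\bar\omega)$. The curvature potential of \cite[Section~3.1.1]{KM} is
\begin{align}\label{qKM}
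-\frac14Q\xi\cdot\xi-2\int_\omega(Q\xi\cdot\nabla w_H)\,\bar w-S_{ijk}\,\xi_k\int_\omega w_H\,\partial_{ij}w_H.
\end{align}
The function $\bar w\in H_0^1(\omega)$ is orthogonal to $w_H$ and solves $-\diverg(Q\nabla\bar w)-\mu_H\bar w=P_{ijk}\partial_{ijk}w_H$. The tensors are
\[
P_{ijk}=\int_Ya\,(\delta_{ij}\phi_k+\partial_k\zeta_{ij}),\qquad S_{ijk}=\int_Ya\,(\partial_j\varkappa_{ik}-\partial_k\zeta_{ij}-\phi_i\delta_{jk}),
\]
where $\zeta$ and $\varkappa$ are periodic solutions of
\[
-\diverg(a\nabla\zeta_{ij})=a\,m_i\cdot e_j+\partial_j(a\phi_i)-Q_{ij},\qquad-\diverg(a\nabla\varkappa_{ik})=Q_{ik}-a\,m_i\cdot e_k.
\]
By \eqref{cell}, $\int_Ya\,\partial_kf=-\int_Ya\nabla\phi_k\cdot\nabla f$ for all $f\in H^1_\#(Y)$. Testing the last two equations with the components of $\phi$ therefore gives
\[
\int_Ya\,\partial_k\zeta_{ij}=\int_Ya\,(\phi_i\partial_j\phi_k-\phi_k\,m_i\cdot e_j),\qquad\int_Ya\,\partial_j\varkappa_{ik}=\int_Ya\,\phi_j\,m_i\cdot e_k.
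\]
It follows that $P_{ijk}=\int_Ya(\phi_i\partial_j\phi_k-\phi_k\partial_j\phi_i)$ is antisymmetric in $(i,k)$. Hence $P_{ijk}\partial_{ijk}w_H=0$, a known cancellation for scalar equations (cf.\ \cite[Section~2]{Zhuge}), and so $\bar w=0$.

Next, writing $e_k=m_k-\nabla\phi_k$, we obtain
\begin{align*}
S_{ijk}&=\int_Ya\,(\phi_j\,m_i\cdot e_k+\phi_k\,m_i\cdot e_j-\phi_i\,m_k\cdot e_j)\\
&=\int_Ya\,\bigl[\phi_k\,m_i\cdot m_j+(\phi_jm_i-\phi_im_j)\cdot m_k-m_i\cdot\nabla(\phi_j\phi_k)+\phi_i\,m_k\cdot\nabla\phi_j\bigr].
\end{align*}
Only the part symmetric in $(i,j)$ enters \eqref{qKM}. The second term in the bracket is antisymmetric, and the fourth has symmetric part $\frac12m_k\cdot\nabla(\phi_i\phi_j)$. By \eqref{cell}, this part and the third term contribute zero. After an integration by parts in $x$, the last term of \eqref{qKM} thus becomes
\[
\xi_k\int_Ya\,\phi_k\,m_i\cdot m_j\dd y\int_\omega\partial_iw_H\,\partial_jw_H\dd x=b\cdot\xi.
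\]
So \eqref{qKM} coincides with \eqref{qxi}.

Finally, \cite[Section~3.3]{KM} uses the tensor $T_{ijkl}=Q_{ij}\delta_{kl}+\int_Ya\,\partial_l\vartheta_{ijk}$, where $-\diverg(a\nabla\vartheta_{ijk})=\partial_k(a\,m_i\cdot e_j)$. The same testing gives $T_{ijkl}=\int_Ya\,(m_i\cdot e_j)(m_l\cdot e_k)$, whence
\[
q_\tau=\tau^2\,T_{ijkl}\int_\omega\partial_iw_H\,(Rx)_j\,(Rx)_k\,\partial_lw_H\dd x.
\]
This is the torsion potential conjectured there, up to an interchange of $i$ and $j$ in the integrand.

\end{document}
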